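\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\re}{{\mathrm{e}}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title{A short proof that the critical greedy server is recurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server travels among queues placed at the integers, emptying each queue that it visits and then choosing the longer of the two adjacent ones. When the arrival and service rates are equal, Cruise and Wade proved that the server is recurrent and obeys a law of the iterated logarithm. We give a short, elementary proof of both theorems. One counting inequality, valid on every sample path, forces the emptying times to grow doubly exponentially. The limiting turning probability $1/4$ then arises as the product of two factors $1/2$, each due to a symmetry of simple random walk.
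\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

In the greedy server model of Kurkova and Menshikov~\cite{km}, customers arrive at the sites of $\Z$ according to independent Poisson processes of rate $\lambda \in (0,\infty)$. Their service times are independent and exponential with rate $\mu \in (0,\infty)$. Initially there are no customers, and the only server is at $0$. The server works at a site until no customer is left there. It then compares the two adjacent queues and sets off at unit speed towards the longer one, tossing a fair coin if they are equal. Let $S(t) \in \R$ be its position at time $t$.

Kurkova and Menshikov showed that, almost surely (a.s.), the server is eventually trapped at one site if $\lambda > \mu$, and eventually travels in one direction if $\lambda < \mu$. For $\lambda = \mu$ they showed that $S$ is unbounded. This critical case was settled by Cruise and Wade~\cite{cw}, who proved the following two theorems.

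\begin{theorem}
\label{thm:recurrent}
If $\lambda = \mu$, then with probability one the server visits every point of $\R$ at arbitrarily large times.
\end{theorem}

\begin{theorem}
\label{thm:growth}
If $\lambda = \mu$, then with probability one, for each choice of sign,
\[ \limsup_{t \to \infty} \frac{\pm S(t)}{\sqrt{\log \log t \, \log \log \log \log t}} = \sqrt{\frac{6}{\log 2}} . \]
\end{theorem}

Our purpose is to prove these theorems more simply. We keep the plan of~\cite{cw}: show that the emptying times grow very fast, deduce that the probability of reversing direction is $1/4$ up to a summable error, and finish with a martingale. The martingale is also that of~\cite{cw}. What is new is the treatment of the first two steps, which occupy most of that paper.

In~\cite{cw} the growth of the emptying times is obtained by successively improving a sequence of probabilistic lower bounds. Here it follows from counting customers (Lemma~\ref{lem:count}). In~\cite{cw} the turning probability is computed from a stable limit law and a Gaussian limit law, each with a Berry--Esseen bound. Here it follows from an exact symmetry (Lemma~\ref{lem:walks}), and no limit law is needed. We use no result from~\cite{cw} or~\cite{km}. Apart from basic facts about Poisson processes and simple random walk, we rely only on two classical theorems on martingales with bounded increments, which are stated in Section~\ref{sec:proofs}.

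Greedy servers in continuous space go back to Coffman and Gilbert~\cite{cg}; see~\cite{rnfk} for a review. Foss, Rolla and Sidoravicius~\cite{frs} proved that the greedy server on the real line is transient. They study the system as seen from the server, as we do below, although their model and arguments are different.

\section{Construction of the process and outline}
\label{sec:construction}

From now on $\lambda = \mu$. We attach the arrival streams to positions relative to the server, rather than to fixed sites. Take independent Poisson processes $D$ and $A_j$, $j \in \Z$, all of rate $\lambda$, and an independent sequence $\xi_1, \xi_2, \ldots$ of independent fair signs. For any one of these processes $N$, write $N(I)$ for its number of points in an interval $I$, and $N(t) := N((0,t])$. Let $Q_t(x)$ be the number of customers at site $x$ at time $t$.

Put $T_0 := 0$ and $X_0 := 0$. For $n \geq 1$, \emph{stage $n$} begins at time $T_{n-1}$, with the server at the empty site $X_{n-1}$, and runs as follows.
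\begin{itemize}
\item Let $\eta_n \in \{-1,+1\}$ point towards the longer adjacent queue, with $\eta_n = \xi_n$ in case of a tie. The server reaches $X_n := X_{n-1} + \eta_n$ at time $\sigma_n := T_{n-1} + 1$.
\item Throughout the stage, each point of $A_j$ adds a customer at $X_n + j \eta_n$.
\item After time $\sigma_n$, each point of $D$ removes a customer from $X_n$.
\item The stage ends at $T_n := \inf \{ t \geq \sigma_n : Q_t (X_n) = 0 \}$.
\end{itemize}
By the strong Markov property, the increments of $D$ and the $A_j$ after $T_{n-1}$ are independent Poisson processes, independent of the past. The map $j \mapsto X_n + j\eta_n$ is a bijection of $\Z$ determined by that past. So each stage has the conditional law prescribed in Section~\ref{sec:intro}. We write $I_n := (T_{n-1}, T_n]$, and note that $n \leq \sigma_n \leq T_n$.

Let $\cF_n$ be generated by $\xi_1, \ldots, \xi_n$ and the history of the Poisson processes up to time $\sigma_n$. Then $X_n$ and $\eta_n$ are $\cF_n$-measurable, as are
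\[ a_n := Q_{\sigma_n} (X_n), \qquad b_n := Q_{\sigma_n} (X_n + \eta_n) - Q_{\sigma_n} (X_n - \eta_n) . \]
Thus $a_n$ is the length of the queue that the server finds, and $b_n$ is the lead of the queue ahead of it over the queue behind it. Until the stage ends, these two quantities evolve as
\begin{equation}
\label{eq:UV}
\begin{split}
U_n (t) & := a_n + (A_0 - D) \big( (\sigma_n, \sigma_n + t] \big), \\
V_n (t) & := b_n + (A_1 - A_{-1}) \big( (\sigma_n, \sigma_n + t] \big) .
\end{split}
\end{equation}
Given $\cF_n$, these are independent simple random walks, each jumping at rate $\lambda$ in each direction. The time $T_n - \sigma_n$ is the first zero of $U_n$, and in particular it is a.s.\ finite.

We measure the fluctuations of the input by the nondecreasing function
\[ \Delta (t) := \sup \big\{ | N(s) - \lambda s | : 0 \leq s \leq t, \ N \in \{ D \} \cup \{ A_j : |j| \leq t \} \big\} . \]
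A routine Chernoff bound (Lemma~\ref{lem:poisson}) gives
\begin{equation}
\label{eq:Delta}
\Delta (t) = O ( \sqrt{t} \log t ) \quad \text{as } t \to \infty, \text{ a.s.}
\end{equation}
Here and below, the constant in an almost sure $O(\,\cdot\,)$ bound may be random.

The idea of the proof is the following. If $a_n = b_n \geq 1$, then $V_n$ reaches $0$ before $U_n$ with probability exactly $1/2$. Only in that event can the server turn, and it then does so with probability exactly $1/2$. Section~\ref{sec:walks} bounds the error when $a_n \neq b_n$. Section~\ref{sec:time} shows that $T_n$ grows so quickly that $a_n$ and $b_n$ are both close to $\lambda \sigma_n$. These facts are combined in Section~\ref{sec:turning}, and the theorems are deduced in Section~\ref{sec:proofs}. A reader interested only in recurrence may skip Lemma~\ref{lem:walks}(b) and Proposition~\ref{prop:rate}.

\section{Two independent random walks}
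\label{sec:walks}

Let $U$ and $V$ be independent simple random walks, each jumping at rate $\lambda$ in each direction, started from integers $a \geq 0$ and $b$ respectively. Let $\zeta$ and $\zeta'$ be their respective hitting times of $0$, and set
\[ p(a,b) := \Pr ( V(\zeta) < 0 ) + \tfrac{1}{2} \Pr ( V(\zeta) = 0 ) . \]
We shall see that $p$ is determined by the side through which $(U,V)$ leaves the quadrant. That exit problem has been studied in much greater generality (see e.g.~\cite{vlr}), but a crude bound is enough here.

\begin{lemma}
\label{lem:walks}
\begin{itemize}
\item[(a)] If $a, b \geq 1$, then
\[ \Big| p(a,b) - \frac{1}{4} \Big| \leq \frac{|a-b|}{4 \max \{ a, b \}} . \]
\item[(b)] For all integers $a \geq 0$ and $r \geq 2$, we have $\Pr ( \zeta > r^2 a^2 ) \leq ( 1 + \frac{1}{2\lambda} ) / r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Almost surely the two walks never jump together, so $\zeta \neq \zeta'$. On $\{ \zeta < \zeta' \}$ we have $V(\zeta) > 0$. On $\{ \zeta' < \zeta \}$ the law of $V(\zeta)$ is symmetric about $0$, as we see by reflecting $V$ after time $\zeta'$. Hence
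\begin{equation}
\label{eq:reflect}
p(a,b) = \tfrac{1}{2} \Pr ( \zeta' < \zeta ) .
\end{equation}
In particular $p(a,b) + p(b,a) = 1/2$, so we may assume that $a \leq b$.

Let $\rho \leq \zeta$ be the first time at which $U = 0$ or $U = V$, and let $E := \{ U(\rho) = V(\rho) \}$. Before time $\rho$ we have $1 \leq U < V$, so on $[0,\rho]$ we have $V \geq 1$ and $0 \leq U/V \leq 1$. If $E$ fails, then $\zeta = \rho < \zeta'$. If $E$ occurs, the walks restart at time $\rho$ from a common positive value, and each is equally likely to reach $0$ first. So~\eqref{eq:reflect} gives $p(a,b) = \frac{1}{4} \Pr (E)$.

For $u \geq 0$ and $v > 0$, the function $u/v$ is linear in $u$ and convex in $v$. Therefore $U/V$, stopped at $\rho$, is a bounded submartingale. It starts at $a/b$ and ends at the indicator of $E$. Thus $a/b \leq \Pr (E) \leq 1$, which proves~(a).

(b) We may assume that $a \geq 1$. By the gambler's ruin formulae, $U$ leaves the interval $(0, ra)$ at its upper end with probability $1/r$, and the exit time has mean $a (ra - a)/(2\lambda)$. By Markov's inequality, the exit time exceeds $r^2 a^2$ with probability at most $1/(2 \lambda r)$. If neither of these events occurs, then $\zeta \leq r^2 a^2$.
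\end{proof}

\section{Growth of the time-scales}
\label{sec:time}

This section has two results on the emptying times. The first is a deterministic consequence of~\eqref{eq:Delta}.

\begin{proposition}
\label{prop:lower}
Almost surely, $\log T_n \geq (2 - o(1)) \log T_{n-1}$. In particular, $n = o ( \log \sigma_n )$.
\end{proposition}

The second gives the exact rate, for use in Theorem~\ref{thm:growth}.

\begin{proposition}
\label{prop:rate}
Almost surely, $n^{-1} \log \log T_n \to \log 2$.
\end{proposition}

The key observation is that the server must cope with two arrival streams. It serves all of $A_0$ and, because it is greedy, it also serves at least as many customers as $A_1$ supplies, with a delay of one stage.

\begin{lemma}
\label{lem:count}
For every $n \geq 1$,
\begin{equation}
\label{eq:count}
A_1 (T_{n-1}) + A_0 (T_n) \leq D (T_n) .
\end{equation}
Consequently $\lambda T_{n-1} \leq 3 \Delta (T_n)$.
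\end{lemma}

\begin{proof}
Let $k \geq 2$. In stage $k-1$, the site $X_{k-1} + \eta_{k-1}$ gains $A_1 (I_{k-1})$ customers and loses none. It is one of the two sites compared at time $T_{k-1}$, so the chosen site $X_k$ then holds at least $A_1 (I_{k-1})$ customers. Stage $k$ removes all of them, together with the $A_0 (I_k)$ newcomers, and each removal uses a point of $D$. Hence
\[ A_1 (I_{k-1}) + A_0 (I_k) \leq D (I_k) . \]
This also holds for $k = 1$, with $I_0 := \emptyset$. Summing over $k \leq n$ gives~\eqref{eq:count}. The three terms in~\eqref{eq:count} are within $\Delta (T_n)$ of $\lambda T_{n-1}$, $\lambda T_n$ and $\lambda T_n$ respectively, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Since $T_n \geq n$, Lemma~\ref{lem:count} and~\eqref{eq:Delta} give, a.s.,
\begin{equation}
\label{eq:lower}
\log T_{n-1} \leq \tfrac{1}{2} \log T_n + \log \log T_n + O(1) = \big( \tfrac{1}{2} + o(1) \big) \log T_n .
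\end{equation}
So $\log T_n$, and with it $\log \sigma_n$, grows at least geometrically.
\end{proof}

Because of this growth, the two queues at $X_n$ and $X_n + \eta_n$ still hold, at time $\sigma_n$, nearly all the customers who have ever joined them.

\begin{lemma}
\label{lem:ab}
Almost surely, both $a_n$ and $b_n$ are $\lambda \sigma_n + O ( \sigma_n^{2/3} )$.
\end{lemma}

\begin{proof}
Let $n \geq 2$ and $x \in \{ X_n, X_n + \eta_n \}$, and write $\Delta := \Delta (\sigma_n)$. Split $(0,\sigma_n]$ into the $n$ intervals $I_1, \ldots, I_{n-1}, (T_{n-1}, \sigma_n]$. During the $k$th of them, $x$ is fed by a single stream $A_j$, where $|j| = |x - X_k| \leq n \leq \sigma_n$. So the number of arrivals at $x$ by time $\sigma_n$ is within $2 n \Delta$ of $\lambda \sigma_n$.

The only site served during $(T_{n-2}, \sigma_n]$ is $X_{n-1}$, which is not $x$. Hence, by Lemma~\ref{lem:count}, the number of departures from $x$ by time $\sigma_n$ is at most
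\[ D (T_{n-2}) \leq \lambda T_{n-2} + \Delta \leq 4 \Delta . \]
Lastly, the site $X_n - \eta_n = X_{n-1}$ is empty at time $\sigma_n - 1$, so at time $\sigma_n$ it holds $A_{-1} ( (\sigma_n - 1, \sigma_n] ) \leq \lambda + 2 \Delta$ customers.

Altogether, $a_n$ and $b_n$ are within $(2n+6) \Delta + \lambda$ of $\lambda \sigma_n$. By~\eqref{eq:Delta} and Proposition~\ref{prop:lower}, this error is $O ( \sqrt{\sigma_n} \log^2 \sigma_n )$, a.s.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Apply Lemma~\ref{lem:walks}(b) to $U_n$, conditionally on $\cF_n$, with $r = n^2$. This gives $\Pr ( T_n - \sigma_n > n^4 a_n^2 ) \leq (1 + \frac{1}{2\lambda}) n^{-2}$. By the Borel--Cantelli lemma and Lemma~\ref{lem:ab}, a.s.\ $T_n = O ( n^4 T_{n-1}^2 )$, that is,
\begin{equation}
\label{eq:upper}
\log T_n \leq 2 \log T_{n-1} + O ( \log n ) .
\end{equation}
With Proposition~\ref{prop:lower}, this shows that $\log T_n / \log T_{n-1} \to 2$. So the increments of $\log \log T_n$ tend to $\log 2$, and the claim follows by averaging.
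\end{proof}

\begin{remark*}
Cruise and Wade~\cite[Section~4]{cw} suggested that $2^{-n} \log T_n$ converges a.s.\ to a limit $\gamma \in (0,\infty)$. Our estimates confirm this. By~\eqref{eq:lower}, \eqref{eq:upper} and Proposition~\ref{prop:rate}, the increments of $2^{-n} \log T_n$ are $O ( n 2^{-n} )$. Hence $\log T_n = \gamma 2^n + O(n)$ for a finite random $\gamma \geq 0$, and Proposition~\ref{prop:lower} excludes $\gamma = 0$. We make no claim about the law of $\gamma$.
\end{remark*}

\section{The probability of turning}
\label{sec:turning}

Let $q_n := \Pr ( \eta_{n+1} = - \eta_n \mid \cF_n )$ be the conditional probability that the server reverses direction at the end of stage $n$.

\begin{proposition}
\label{prop:turning}
Almost surely, $\sum_{n \geq 1} | q_n - \frac{1}{4} | < \infty$.
\end{proposition}

\begin{proof}
Consider the walks~\eqref{eq:UV} at the first zero of $U_n$. The server turns if $V_n$ is then negative, continues if it is positive, and uses the independent fair sign $\xi_{n+1}$ if it is zero. Thus $q_n = p (a_n, b_n)$. By Lemma~\ref{lem:ab}, a.s.\ $a_n, b_n \geq 1$ for all large $n$, and Lemma~\ref{lem:walks}(a) gives $| q_n - \frac{1}{4} | = O ( \sigma_n^{-1/3} )$. This is summable, because $\sigma_n \geq \re^n$ for all large $n$ by Proposition~\ref{prop:lower}.
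\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

We use two classical facts about a martingale $(M_n, \cF_n)_{n \geq 1}$ whose increments are bounded by a constant.
\begin{itemize}
\item[(M1)] Almost surely, either $M_n$ has a finite limit, or $\limsup M_n = +\infty$ and $\liminf M_n = -\infty$ \cite[Theorem~5.3.1]{durrett}.
\item[(M2)] If $s_n^2 := \sum_{k < n} \Exp ( (M_{k+1} - M_k)^2 \mid \cF_k )$ tends to infinity a.s., then~\cite{stout}
\[ \limsup_{n \to \infty} \frac{M_n}{\sqrt{2 s_n^2 \log \log s_n^2}} = 1 \quad \text{a.s.} \]
\end{itemize}
Following~\cite[Section~6]{cw}, we compensate the process $X_n + \eta_n$, and set
\[ M_n := X_n + \eta_n + \sum_{k=1}^{n-1} (4 q_k - 1) \eta_k . \]
Since $\Exp ( \eta_{n+1} \mid \cF_n ) = (1 - 2 q_n) \eta_n$, the increment
\[ M_{n+1} - M_n = 2 \big( \eta_{n+1} - (1 - 2 q_n) \eta_n \big) \]
has conditional mean zero. Its absolute value is $4 (1 - q_n)$ if the server turns, and $4 q_n$ otherwise. So $M_n$ is a martingale with increments bounded by $4$. By Proposition~\ref{prop:turning},
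\begin{equation}
\label{eq:close}
q_n \to \tfrac{1}{4} \quad \text{and} \quad \sup_n | M_n - X_n | < \infty \quad \text{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
As $q_n \to 1/4$, we have $\liminf | M_{n+1} - M_n | \geq 1$, so $M_n$ has no finite limit, a.s. By (M1) and~\eqref{eq:close}, $S (T_n) = X_n$ is a.s.\ unbounded both above and below. Since $S$ is continuous, it takes every real value at arbitrarily large times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We have $\Exp ( (M_{n+1} - M_n)^2 \mid \cF_n ) = 16 q_n (1 - q_n) \to 3$, so $s_n^2 \sim 3n$, a.s. Applying (M2) to $M_n$ and to $-M_n$, and using~\eqref{eq:close}, we get
\[ \limsup_{n \to \infty} \frac{\pm X_n}{\sqrt{n \log \log n}} = \sqrt{6} \quad \text{a.s.} \]
The intervals $I_n$ partition $(0,\infty)$, and $| S(t) - X_n | \leq 1$ for $t \in I_n$. Moreover, Proposition~\ref{prop:rate} shows that a.s., as $n \to \infty$ and uniformly over $t \in I_n$,
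\[ \log \log t \, \log \log \log \log t \sim (\log 2) \, n \log \log n . \]
The last two displays give the theorem.
\end{proof}

\appendix

\section{An auxiliary lemma}

For completeness we prove the Poisson estimate~\eqref{eq:Delta}.

\begin{lemma}
\label{lem:poisson}
Almost surely, $\Delta (t) = O ( \sqrt{t} \log t )$ as $t \to \infty$.
\end{lemma}

\begin{proof}
Let $N$ be a Poisson process of rate $\lambda$, let $m \geq 1$ and $0 \leq k \leq m$ be integers, and let $\theta = \pm m^{-1/2}$. Since $\re^\theta - 1 - \theta \leq \theta^2$,
\[ \Exp \re^{\theta ( N(k) - \lambda k )} = \exp \{ \lambda k ( \re^\theta - 1 - \theta ) \} \leq \re^\lambda . \]
Markov's inequality gives $\Pr ( | N(k) - \lambda k | > 4 \sqrt{m} \log m ) \leq 2 \re^\lambda m^{-4}$. Take a union bound over the $m+1$ values of $k$ and the $2m+2$ processes that appear in $\Delta (m)$, and use the monotonicity of $N$ between integer times. This yields
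\[ \Pr \big( \Delta (m) > 4 \sqrt{m} \log m + \lambda \big) = O ( m^{-2} ) . \]
The Borel--Cantelli lemma and the bound $\Delta (t) \leq \Delta ( \lceil t \rceil )$ finish the proof.
\end{proof}

\end{document}
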